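\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{observation}{Observation}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\def\R{{\mathbb R}}
\def\Exp{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\spn{{\rm span}}
\def\dist{{\rm dist}}
\def\Proj{{\rm Proj}}
\def\Id{{\rm Id}}
\def\vol{{\rm vol}}
\def\tr{{\rm tr}}
\def\Event{{\mathcal E}}
\def\Sing{{\mathcal S}}
\def\Loc{{\mathcal L}}
\def\eps{\varepsilon}

\title{Invertibility of non-centered random matrices with independent rows: sharp moment and decay thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $n\times n$ random matrix with independent rows. Suppose that the marginals of the rows in dimensions up to $k$ have bounded densities, and that the one-dimensional marginals have bounded moments of order $p$. For $k\geq3$ and $p>\frac{2k-2}{2k-3}$ we prove that
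$$\Prob\{s_{\min}(A+M)\leq tn^{-1/2}\}\leq Ct,\qquad t>0,$$
uniformly over fixed matrices $M$. The estimate fails for $p<\frac{2k-2}{2k-3}$, and for all $k\geq1$ and $p>0$ we find the power of $n$ in the best possible bound. We also show that the decay exponent $2000$ in a theorem of Tikhomirov can be replaced by any number greater than $3$, but not by $3$. In particular, bounded densities alone do not suffice, which answers his question in the negative. The proofs estimate the weighted surface area of the set of singular matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

For a real $n\times n$ matrix $B$, let $s_{\min}(B)=\inf_{x\in S^{n-1}}\|Bx\|_2$. Smoothed analysis asks for lower bounds on $s_{\min}(A+M)$, where $M$ is a fixed input and $A$ is random noise. When $A$ is standard Gaussian, Sankar, Spielman and Teng \cite{SST} obtained
\begin{equation}\label{eq:SST}
\Prob\{s_{\min}(A+M)\leq tn^{-1/2}\}\leq Ct,\qquad t>0,
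\end{equation}
with $C$ independent of $M$. By Edelman's work \cite{E}, the scale $n^{-1/2}$ is attained at $M=0$. For finer information in the Gaussian case, see \cite{HSW}. With discrete noise the bounds must depend on the shift \cite{TV,JSS}. The estimates of \cite{RV,LTV,JSS} for general independent entries restrict $M$ and contain an exponentially small additive term. A survey of the area is given in \cite{Tsurvey}.

The work closest to ours is that of Tikhomirov \cite{T}, which allows dependence within rows. Say that a random vector $X$ in $\R^n$ satisfies condition $({\bf C}_{m,\kappa})$ with parameter $K$ if, for every $m$-dimensional subspace $F$, the density $\rho$ of $\Proj_F(X)$ obeys
$$\rho(x)\leq K/\max(1,\|x\|_2^{\kappa}),\qquad x\in F.$$
The main theorem of \cite{T} states that, for large $n$, independent rows satisfying $({\bf C}_{3,2000})$ give
\begin{equation}\label{eq:goal}
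\Prob\{\|(A+M)^{-1}\|_{HS}\geq t\sqrt n\}\leq C/t,\qquad t>0,
\end{equation}
and hence \eqref{eq:SST}. That paper notes that $2000$ is not optimal. It ends by asking whether bounded densities of the projections of some fixed dimension are enough.

\bigskip

Our first result identifies the critical rate of decay and answers this question.

\begin{theor}\label{t:decay}
{\rm(a)} Let $n\geq m\geq2$ and $\kappa>m$. If the rows of $A$ are independent and satisfy $({\bf C}_{m,\kappa})$ with parameter $K$, then \eqref{eq:goal} holds for every fixed $M$, with $C=C(m,\kappa,K)$.

{\rm(b)} For every $n\geq2$ there is a matrix $A$ with i.i.d.\ rows, satisfying $({\bf C}_{m,m})$ for all $m\leq n$ with parameters depending only on $m$, such that $\Prob\{s_{\min}(A)\leq C/n\}\geq c$. Here $C,c>0$ are universal.
\end{theor}

Some control of the tails is therefore needed. Our main concern is whether moments can provide it, with no pointwise decay of the densities. For an integer $k\geq1$ and reals $p>0$, $K\geq1$, consider the conditions
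\begin{equation}\tag{${\bf D}_k$}\label{D}
\mbox{$\Proj_F(X)$ has density at most $K$ whenever $1\leq\dim F\leq k$;}
\end{equation}
\begin{equation}\tag{${\bf M}_p$}\label{M}
\Exp|\langle X,\theta\rangle|^p\leq K\quad\mbox{for all }\theta\in S^{n-1}.
\end{equation}

\begin{theor}\label{t:main}
Let $k\geq3$ and $p>\frac{2k-2}{2k-3}$. If the rows of $A$ are independent and satisfy \eqref{D} and \eqref{M}, then \eqref{eq:goal} holds for every $n$ and every fixed $M$, with $C=C(k,p,K)$.
\end{theor}

For three-dimensional marginals the requirement is $p>4/3$. Every $p>1$ is allowed once $k$ is large enough. The following special case was proved in \cite{T} for $M=0$, using marginals of dimensions $1$ and $4$.

\begin{cor}
If the rows of $A$ are independent, isotropic and satisfy $({\bf D}_3)$, then \eqref{eq:SST} holds for every fixed $M$, with $C=C(K)$.
\end{cor}

To describe the remaining parameters, put
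$$\Gamma_n(k,p,K):=\sup\,T\cdot\Prob\{\|(A+M)^{-1}\|_{HS}\geq T\}.$$
The supremum is over $T>0$, all fixed $M$, and all $A$ with independent rows satisfying \eqref{D} and \eqref{M}. Define
$$\beta:=\frac1k+\Big(1-\frac1k\Big)\Big(\frac1p-\frac12\Big),\qquad
\alpha:=\begin{cases}\max(1/2,\beta),&p\geq1,\\ 1,&p<1.\end{cases}$$

\begin{theor}\label{t:exponent}
For all $k\geq1$, $p>0$, $\eps>0$ and $K\geq K_0(p)$,
$$c\,n^{\alpha}\leq\Gamma_n(k,p,K)\leq C\,n^{\alpha+\eps},$$
where $c>0$ is universal and $C=C(k,p,K,\eps)$. The lower bound also holds with $1/s_{\min}(A+M)$ in place of the Hilbert--Schmidt norm.
\end{theor}

For $k\geq2$, we have $\alpha>1/2$ exactly when $p<\frac{2k-2}{2k-3}$. So the threshold in Theorem~\ref{t:main} cannot be lowered. At the threshold itself, and for $k=2$, $p\geq2$, we prove \eqref{eq:goal} only up to a factor $n^\eps$.

\bigskip

We study the area of the set of singular matrices, weighted by the density of $A+M$. Relating conditioning to the geometry of this set is a classical idea \cite{Dem,BCL}. An induction reduces the problem to singular matrices whose left null vector $u$ has a large coordinate. Anti-concentration of the corresponding row then forces $u$ to have some mass on the other coordinates. The area of the matrices where this happens is bounded through the average sensitivity of the sign of the determinant, using Kane's theorem \cite{K}. That theorem was earlier applied to anti-concentration of polynomials by Meka, Nguyen and Vu \cite{MNV}.

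\section{Notation}

Throughout, $B=A+M$. The rows of $A$ are $X_1,\dots,X_n$, those of $B$ are $R_1,\dots,R_n$, and $H^i:=\spn\{R_j:j\neq i\}$. For singular $B$ we set $\|B^{-1}\|_{HS}=\infty$. We write $[n]=\{1,\dots,n\}$, $\chi$ for indicators, and $\vol$ for the volume of the parallelepiped spanned by a family of vectors (the empty family has volume $1$). Constants $C,c>0$ may change from line to line. They may depend on the fixed parameters, but never on $n$ or $M$.

Call a random vector \emph{smooth} if it has an independent additive component with law $N(0,\sigma^2\Id)$, $\sigma>0$. Adding such a component with $\sigma\leq1$ preserves each of our conditions, with a new parameter independent of $\sigma$ and $n$. The set $\{\|B^{-1}\|_{HS}>T\}$ is open, so we may let $\sigma\to0$. Thus \emph{in the proofs of all upper bounds we assume that the rows are smooth}. Their marginal densities are then continuous, and are given at every point by integration over fibers.

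We use two outside results.
\begin{itemize}
\item \emph{Kane's theorem} \cite{K}. If $q$ is a polynomial of degree at most $s$ on $\{-1,1\}^m$, then the expected number of coordinates whose flip changes $\chi_{\{q>0\}}$ at a uniform random point is at most $C\sqrt m\log^C(2m)$, with $C=C(s)$. The logarithm was recently removed in \cite{OA}; we do not need this.
\item \emph{The upper bound theorem} \cite{McM}. An $\ell$-dimensional convex polytope with at most $Q$ vertices has at most $C(\ell)Q^{\ell/2}$ facets.
\end{itemize}

\section{Matrices with decaying densities}

\subsection{The surface measure}

Let $\Sing$ be the hypersurface of $n\times n$ matrices of rank $n-1$. At a point of $\Sing$, let $u$ and $v$ be unit left and right null vectors, so that $uv^\top$ is a unit normal. Let $f$ and $f_i$ be the densities of $B$ and $R_i$. Denote by $\mu$ the surface measure on $\Sing$ multiplied by $f$, and put $d\nu_i:=|u_i|\,d\mu$. Inside integrals over $\Sing$, the symbols $B$, $R_j$, $X_j$ refer to the variable of integration.

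The map on $\Sing$ which forgets row $i$ has Jacobian $|u_i|$. By the coarea formula,
\begin{equation}\label{eq:nu}
\int\Phi\,d\nu_i=\Exp\int_{H^i}\Phi(R_1,\dots,R_{i-1},x,R_{i+1},\dots,R_n)f_i(x)\,dx
\end{equation}
for $\Phi\geq0$. Consequently, under $({\bf D}_1)$,
\begin{equation}\label{eq:typical}
\int\Phi\,d\nu_i\leq K\,\Exp\Phi\qquad\mbox{if $\Phi\geq0$ does not depend on row $i$.}
\end{equation}
Since $u$ is a unit vector,
\begin{equation}\label{eq:total}
\mu(\Sing)=\sum_{i=1}^n\int|u_i|\,d\nu_i,
\end{equation}
and so $\mu(\Sing)\leq Kn$ under $({\bf D}_1)$. When an index $i$ is fixed, $(t_j)_{j\neq i}$ denotes the system in $H^i$ biorthogonal to $(R_j)_{j\neq i}$. On $\{u_i\neq0\}$ we have
\begin{equation}\label{eq:u}
u_j=-u_i\langle R_i,t_j\rangle,\qquad j\neq i.
\end{equation}

\begin{lemma}\label{l:tail}
Suppose that, for a given $A$, we have $\mu(\Sing)\leq\Sigma$ for all shifts $M$. Then $\Prob\{\|B^{-1}\|_{HS}\geq T\}\leq C\Sigma/T$ for all $M$ and $T>0$, with $C$ universal.
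\end{lemma}
\begin{proof}
Let $x,y$ be independent standard Gaussian vectors, and fix an invertible $B$ with $S:=\|B^{-1}\|_{HS}\geq T$. With probability at least $1/2$,
$$cS\leq|y^\top B^{-1}x|\leq CS,\qquad\|B^{-1}x\|_2\geq cS,\qquad\|B^{-\top}y\|_2\geq cS.$$
In that case take $t=-1/(y^\top B^{-1}x)$. Then $|t|\leq C/T$ and $B+txy^\top\in\Sing$, with $v$ parallel to $B^{-1}x$ and $u$ parallel to $B^{-\top}y$. Moreover,
$$|\langle u,x\rangle\langle v,y\rangle|=\frac{(y^\top B^{-1}x)^2}{\|B^{-1}x\|_2\|B^{-\top}y\|_2}\leq C.$$
Now fix $x,y$ instead. The left side above is the Jacobian of the map $(Y,t)\mapsto Y-txy^\top$ on $\Sing\times\R$. By the area formula, the probability over $B$ that such a $t$ exists is at most
$$C\int_{-C/T}^{C/T}\int_\Sing f(Y-txy^\top)\,dY\,dt\leq C'\Sigma/T,$$
because $f(\,\cdot-txy^\top)$ is the density of another shift of $A$. Fubini's theorem completes the proof.
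\end{proof}

\subsection{Proof of Theorem~\ref{t:decay}}

We append a standard Gaussian column $g$ to $B$. Let $d_i$ be the distance from the $i$-th row of $(B\;\,g)$ to the span of the other rows, and set
$$\Theta_i:=d_i^{-1}\big(1+\|B^{-1}g\|_2^2\big)^{-1/2}.$$

\begin{lemma}\label{l:theta}
For every fixed invertible $B$, we have $\Exp(\sum_i\Theta_i^2)^{1/2}\leq C$.
\end{lemma}
\begin{proof}
Let $\sigma_1\geq\dots\geq\sigma_n$ be the singular values of $B^{-1}$, and $S^2=\sum\sigma_j^2$. We have $\sum d_i^{-2}=\tr(BB^\top+gg^\top)^{-1}$. Writing $g$ in an eigenbasis of $BB^\top$, the Sherman--Morrison formula gives
$$\sum_i\Theta_i^2=\frac{S^2+\sum_j\sigma_j^2g_j^2(S^2-\sigma_j^2)}{(1+\sum_j\sigma_j^2g_j^2)^2}.$$
If $Q_1,Q_2$ are convex combinations of disjoint sets of the variables $g_j^2$, then Jensen's inequality yields
\begin{equation}\label{eq:jensen}
\Exp(Q_1+Q_2)^{-1/2}\leq\Exp(g_1^2+g_2^2)^{-1/2}<\infty.
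\end{equation}
Suppose $\sigma_1^2\leq S^2/2$. Split the numbers $\sigma_j^2$ into two groups, each with sum at least $S^2/4$. Then apply \eqref{eq:jensen} to the bound $\sum\Theta_i^2\leq S^2/\sum\sigma_j^2g_j^2$.

Otherwise put $s^2=S^2-\sigma_1^2\leq\sigma_1^2$ and $w^2=1+\sum_{j\geq2}\sigma_j^2g_j^2$. Then
$$\Big(\sum_i\Theta_i^2\Big)^{1/2}\leq\frac{Sw}{w^2+\sigma_1^2g_1^2}+\frac{s}{(w^2+\sigma_1^2g_1^2)^{1/2}}.$$
Integrating the first term in $g_1$ gives at most $CS/\sigma_1\leq C'$. The second term is handled by \eqref{eq:jensen}.
\end{proof}

\begin{proof}[Proof of part {\rm(a)}]
Integrating out $m-2$ coordinates, we may assume that $m=2$ and $\kappa>2$. Fix $i$, and condition on $R_j$ and $g_j$ for $j\neq i$. Let $v$ be a unit normal to $H^i$, and put
$$\tau:=\sum_{j\neq i}g_jt_j,\qquad\gamma:=(1+\|\tau\|_2^2)^{-1/2},\qquad\gamma':=\sqrt{1-\gamma^2}.$$
The vectors $(v,0)$ and $\gamma(\tau,-1)$ are an orthonormal basis of the common kernel of the rows $(R_j,g_j)$, $j\neq i$. In this basis the projection of $(R_i,g_i)$ is
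$$y=\big(\langle R_i,v\rangle,\ \gamma(\langle R_i,\tau\rangle-g_i)\big).$$
Thus $d_i=\|y\|_2$. The last coordinate of a unit null vector of $(B\;\,g)$ has absolute value $\gamma|y_1|/\|y\|_2$, and this also equals $(1+\|B^{-1}g\|_2^2)^{-1/2}$. Therefore
\begin{equation}\label{eq:thetay}
\Theta_i=\gamma|y_1|/\|y\|_2^2.
\end{equation}

Let $\phi$ be the conditional density of $y$, and let $\varphi_\gamma$ be the $N(0,\gamma^2)$ density. Then $\gamma\phi(0)=\int_{H^i}f_i(x)\varphi_1(\langle x,\tau\rangle)\,dx$. The average of $\varphi_1(\langle x,\tau\rangle)$ over the $g_j$ is $(2\pi)^{-1/2}(1+\sum_j\langle x,t_j\rangle^2)^{-1/2}$. So \eqref{eq:nu} and \eqref{eq:u} give
\begin{equation}\label{eq:phi}
\int|u_i|\,d\nu_i=\sqrt{2\pi}\,\Exp\,\gamma\phi(0).
\end{equation}

Write $y=h+(\xi_1,\gamma'\xi_2-\gamma g_i)$, where $h$ is fixed and $(\xi_1,\xi_2)$ is a two-dimensional marginal of $X_i$, with density $\rho$. Then
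$$\phi(0)=\int\rho(-h_1,s)\,\varphi_\gamma(h_2+\gamma's)\,ds.$$
Both the integral and the supremum of $\rho(-h_1,\cdot)$ are at most $C/(1+|h_1|)$. Since $\max(\gamma,\gamma')\geq2^{-1/2}$, it follows that $\phi(0)\leq C/(1+|h_1|)$.

Suppose now that $|h_2|\geq2$. Where $|\gamma's|\leq|h_2|/2$, the Gaussian factor is at most $Ch_2^{-2}$. Elsewhere $\rho\leq C(\gamma'/h_2)^2$, and the Gaussian factor has integral at most $1/\gamma'$. Hence $\phi(0)\leq Ch_2^{-2}$. Altogether,
$$\phi(0)\leq C(1+|h_1|)/(1+\|h\|_2)^2.$$
On the other hand, since $\kappa>2$, with conditional probability at least $1/2$ we have both $\|y-h\|_2\leq C$ and $|y_1|\geq c$. On this event $|y_1|\geq c'(1+|h_1|)$. Thus $\phi(0)$ is at most a constant times the conditional expectation of $|y_1|/\|y\|_2^2$. By \eqref{eq:total}, \eqref{eq:thetay}, \eqref{eq:phi} and Lemma~\ref{l:theta},
$$\mu(\Sing)\leq C\,\Exp\sum_i\Theta_i\leq C'\sqrt n.$$
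Lemma~\ref{l:tail} finishes the argument.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
Let $(g,G')$ be a standard Gaussian vector in $\R\times\R^{n-1}$. Let each row be $(g/n,G')$ with probability $1/n$. Otherwise let it be $\lambda_\ell(g/n^2,G')$, where $\lambda_\ell=2^\ell n^2$ and $\ell$ is uniform in $[n^2]$.

For $w\leq1$, every $m$-dimensional marginal of $\lambda(wg,G')$ has density at most $w^{-1}\lambda^{-m}e^{-\|x\|_2^2/2\lambda^2}$. So the marginal densities of a row are at most
$$e^{-\|x\|_2^2/2}+\sum_\ell\lambda_\ell^{-m}e^{-\|x\|_2^2/2\lambda_\ell^2}\leq C(m)/\max(1,\|x\|_2^m).$$
With probability at least $1/e$, exactly one row is of the first kind. The others are then multiples of the rows of $(n^{-2}z\;\,G)$, where $z$ is a standard Gaussian column and $G$ is a standard square Gaussian matrix. They annihilate $x=(1,-n^{-2}G^{-1}z)$. Since $\|G^{-1}z\|_2\leq C\sqrt n$ with probability $0.9$, we get $\|Ax\|_2\leq C/n$ with probability bounded away from zero.
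\end{proof}

\section{Matrices with bounded moments}

The preceding proof used that the density of a row is small far from its center. A moment assumption gives no such information, since a narrow spike of small mass can be placed anywhere. The next example shows the effect of such spikes.

\begin{observation}\label{o:lower}
The lower bounds in Theorem~\ref{t:exponent} hold.
\end{observation}
\begin{proof}
A standard Gaussian matrix gives $cn^{1/2}$ \cite{E}. For $k=1$, take $M=0$ and divide each Gaussian row by $n$ with probability $1/n$; this gives $cn$.

In the remaining cases let $M=L\,\Id$, where $L\geq C_*\sqrt n$ for a large universal $C_*$. Choose $q\leq1/n$ and $0<w_1\leq w_2\leq1$. With probability $1-q$, let $X_i$ be standard Gaussian. With probability $q$, let it be Gaussian with mean $-Le_i$ and independent coordinates, of standard deviation $w_1$ in position $i$ and $w_2$ elsewhere. Condition \eqref{D} holds if $q\leq w_1w_2^{k-1}$, and \eqref{M} holds if $qL^p\leq C_*^p$.

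With probability at least $nq/e$, exactly one row is of the second kind, say the first. Then
$$B=\begin{pmatrix}w_1g&w_2z'^\top\\ z&L\,\Id+G\end{pmatrix}$$
with independent standard Gaussian $g,z,z',G$. Test $B$ on the vector $(1,-(L\,\Id+G)^{-1}z)$. Since $\|G\|\leq L/2$ with probability $0.9$, we obtain
$$\Prob\big\{s_{\min}(B)\leq C(w_1+w_2\sqrt n/L)\big\}\geq cnq.$$
For $1\leq p\leq2$, take $q=1/n$, $L=C_*n^{1/p}$, $w_1=n^{-\beta}$ and $w_2=w_1n^{1/p-1/2}$. Then $w_1w_2^{k-1}=q$, and the bound is $cn^\beta$. For $p<1$, take $w_2=1$ and $w_1=q=L^{-p}$, with $L$ so large that $\sqrt n/L\leq q\leq1/n$. The bound is then $cn$.
\end{proof}

In this example the null vector $u$ is localized at one coordinate. We shall see that localized vectors are the only obstruction, and that the example is extremal among them. To show this, we condition on a random set of rows, chosen so that the remaining block has a bounded but large number of small singular values. The sign of the determinant of that block is essentially the sign of a polynomial of bounded degree.

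From now on fix $k\geq2$, $1\leq p\leq2$, $K\geq1$ and $\eps\in(0,1/4)$. Call a random matrix \emph{admissible} if its rows are independent, smooth, centered, and satisfy \eqref{D} and \eqref{M}. Centering costs only a change of $M$ and $K$. Admissibility is preserved when the rows are projected onto a fixed subspace. Put
$$\eta_0:=n^{1/p-1/2+\eps/p},\qquad\eta\geq\eta_0,\qquad\delta:=n^{1-p/2}\eta^{-p}=n^{-\eps}(\eta_0/\eta)^p.$$
The parameter $\eta$ will be chosen later, and no constant depends on it. Note that $n$ and $\eta$ are at most $\delta^{-C(\eps)}$. Until Subsection~\ref{s:final}, $n$ is assumed large in terms of the fixed parameters, including the parameter $r\geq1$ below.

\subsection{Auxiliary deterministic lemmas}

Let $Y$ be an $m\times N$ matrix, with $N\in\{m,m+1\}$ and $N\leq n$. Set $\widehat Y:=(Y\;\,\eta\Id_m)$. Let $\Pi(Y)$ be the orthogonal projection onto the row space of $\widehat Y$, and let $W(Y)$ be the vector of $m\times m$ minors of $\widehat Y$. Define
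$$V(Y):=\|W(Y)\|_2=\det(YY^\top+\eta^2\Id)^{1/2},$$
$$a_j(Y):=\eta\big((YY^\top+\eta^2\Id)^{-1}_{jj}\big)^{1/2}\in(0,1],\qquad d(Y):=\sum_ja_j(Y)^2.$$
Thus $d(Y)=\sum_\ell\eta^2/(\eta^2+s_\ell(Y)^2)$ is a smoothed count of the singular values below $\eta$. Also $a_j(Y)=\|\Pi(Y)e_{N+j}\|_2$, and $\eta/a_j(Y)$ is the distance from row $j$ of $\widehat Y$ to the span of its other rows.

\begin{lemma}\label{l:det}
{\rm(i)} Deleting a row of $Y$ increases none of the remaining $a_j$, and lowers $d$ by at most $1$. Projecting all rows onto a hyperplane decreases none of the $a_j$, and raises $d$ by at most $1$.

{\rm(ii)} For $Y,Y'$ of the same size, $\|a(Y)-a(Y')\|_2\leq\|\Pi(Y)-\Pi(Y')\|_{HS}$ and $|a_j(Y)-a_j(Y')|\leq2\|W(Y)-W(Y')\|_2/V(Y')$.

{\rm(iii)} If $E$ is the orthogonal complement of all but $s$ rows of $\widehat Y$, then $\sum_{\ell\leq N}\|\Proj_E(e_\ell)\|_2^2\leq d(Y)+s+1$.
\end{lemma}
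\begin{proof}
Each operation in (i) changes $\eta^2(YY^\top+\eta^2\Id)^{-1}$ by a semidefinite matrix of the stated sign, with rank and norm at most one. (A deleted row and column are filled with zeros.)

The first part of (ii) follows from $a_j(Y)=\|\Pi(Y)e_{N+j}\|_2$. By the Cauchy--Binet formula, $a_j(Y)$ is the norm of the part of $W(Y)/V(Y)$ formed by the minors containing column $N+j$. This gives the second part.

For $s=0$, the sum in (iii) equals $N-(m-d(Y))$. Each omitted row adds at most one.
\end{proof}

\begin{lemma}\label{l:dual}
Let the rows of $Y$ be linearly independent, and let $(t_j)$ be the biorthogonal system in their span. Then $a_j(Y)=\|St_j\|_2$, where $S:=(\eta^{-2}\Id+\sum_\ell t_\ell t_\ell^\top)^{-1/2}$. For any $b_j\geq0$ and any subspace $E$,
$$\eta\sum_jb_j\,\dist(t_j,E)\geq\sum_jb_ja_j(Y)-\|b\|_2\sqrt{\dim E}.$$
\end{lemma}
\begin{proof}
Let $T$ have columns $t_j$. Then $T^\top T=(YY^\top)^{-1}$, whence $\eta^2(YY^\top+\eta^2\Id)^{-1}=T^\top S^2T$. Since $\|S\|\leq\eta$,
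$$\|St_j\|_2\leq\eta\,\dist(t_j,E)+\|\Proj_{SE}(St_j)\|_2.$$
Since $\|ST\|\leq1$, the squares of the last terms sum to at most $\dim E$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Probabilistic lemmas}

In this subsection $Y=M+A$ has size $m\times N$ as above, $M$ is fixed, and $A$ is admissible. For a row $X$ of $A$ and a linear map $T$ into a Euclidean space,
\begin{equation}\label{eq:image}
\Exp\|TX\|_2^p\leq CK\|T\|_{HS}^p.
\end{equation}
Indeed, for a standard Gaussian vector $g$, the left side is at most $C\Exp|\langle T^\top g,X\rangle|^p\leq CK\Exp\|T^\top g\|_2^p$. In particular,
\begin{equation}\label{eq:rows}
\Prob\{\max_j\|X_j\|_2\geq t\}\leq Cn^2/t,\qquad t\geq1.
\end{equation}

By multilinearity, $W(Y)=\sum_{I\subset[m]}T_I$. Here $T_I$ is the vector of minors of $\widehat M$ with the rows $j\in I$ replaced by $(X_j,0)$.

\begin{lemma}\label{l:expansion}
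Let $d(M)\leq r$, and let $\mathcal I$ be a family of sets of cardinality at least $s\geq1$. Then
$$\Exp\Big\|\sum_{I\in\mathcal I}T_I\Big\|_2^p\leq(C\delta)^sV(M)^p,\qquad C=C(r,K).$$
If all these sets contain $i$, the sum has the form $LX_i$, with $L$ depending only on the other rows, and $\Exp\|L\|_{HS}^p$ obeys the same bound.
\end{lemma}
\begin{proof}
We have $\|y+z\|_2^p\leq\|y\|_2^p+p\|y\|_2^{p-2}\langle y,z\rangle+6\|z\|_2^p$, the middle term being zero for $y=0$. For $\|z\|_2\leq\|y\|_2$ this follows from concavity of $t^{p/2}$, and otherwise it is immediate. With \eqref{eq:image}, it gives the von Bahr--Esseen type bound
$$\Exp\|y+TX\|_2^p\leq\|y\|_2^p+CK\|T\|_{HS}^p.$$
Apply this one row at a time. Both expectations in the lemma are then at most $\sum_{I\in\mathcal I}(CK)^{|I|}\|T_I\|_{HS}^p$, where $\|T_I\|_{HS}$ is the norm of the coefficient tensor.

Let $|I|=\ell$. By Hadamard's inequality for a principal minor of $(\widehat M\widehat M^\top)^{-1}$, the rows of $\widehat M$ outside $I$ span volume at most $V(M)\prod_{j\in I}(a_j(M)/\eta)$. Projecting the other $\ell$ rows onto their orthogonal complement and using Lemma~\ref{l:det}(iii), we get
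$$\|T_I\|_{HS}\leq V(M)(r+\ell+1)^{\ell/2}\prod_{j\in I}(a_j(M)/\eta).$$
H\"older's inequality gives $\sum_j(a_j(M)/\eta)^p\leq r\delta$. Hence
$$\sum_{|I|=\ell}\|T_I\|_{HS}^p\leq V(M)^p\frac{(r+\ell+1)^\ell(r\delta)^\ell}{\ell!}\leq V(M)^pe^{r+\ell+1}(r\delta)^\ell.$$
It remains to sum over $\ell\geq s$.
\end{proof}

It is essential that the constants $C_0$ and $C_1$ in Lemmas~\ref{l:stable} and~\ref{l:extreme} do not depend on $r$.

\begin{lemma}\label{l:stable}
There is $C_0=C_0(\eps)\geq1$ such that, if $d(M)\leq r$, then with probability at least $1-\delta n^{-3}$,
$$\|a(Y)-a(M)\|_2\leq C_0\qquad\mbox{and}\qquad V(Y)\geq\delta^{C_0}V(M).$$
\end{lemma}
\begin{proof}
Start with $Y_0=M$. Obtain $Y_{t+1}$ by adding $X_j$ to row $j$ of $Y_t$, where $j$ minimizes $a_j(Y_t)$ among the indices not yet used. Put $x:=8+32/\eps$ and $F_t:=\|\Pi(Y_t)-\Pi(M)\|_{HS}^2$. Stop the process if $F_t>x$. Before that, $d(Y_t)\leq2r+2x$ by Lemma~\ref{l:det}(ii), and so $a_j(Y_t)^2\leq(2r+2x)/(m-t)$.

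Project row $j$ of $\widehat Y_t$ onto the orthogonal complement of the other rows. Call the result $y_0$, so that $\|y_0\|_2=\eta/a_j(Y_t)$. Let $\xi$ be the projection of $(X_j,0)$ onto the same space, and set $e=y_0/\|y_0\|_2$, $z=\xi/\|y_0\|_2$. Conditionally on the past, $z$ is centered. By \eqref{eq:image} and Lemma~\ref{l:det}(iii),
$$\Exp\|z\|_2^p\leq\sigma_t:=C\eta^{-p}(m-t)^{-p/2},\qquad\sum_t\sigma_t\leq C\delta\log n\leq\sqrt\delta.$$
Consider the three functions
\begin{align*}
\phi_1(z)&:=2\|\Pi(M)e\|_2^2-2\|\Pi(M)(e+z)\|_2^2/\|e+z\|_2^2=F_{t+1}-F_t,\\
\phi_2(z)&:=-\chi_{\{\|z\|_2\leq1/2\}}\log\|e+z\|_2,\qquad\phi_3(z):=\chi_{\{\|z\|_2>1/2\}}.
\end{align*}
Each is bounded by $2$ in absolute value and vanishes at zero. Each has uniformly bounded first and second derivatives on $\|z\|_2\leq1/2$. So each differs from its linear part by at most $C\|z\|_2^p$, and has square at most $C\|z\|_2^p$. Therefore, conditionally on the past,
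$$\Exp e^{\lambda\phi_\ell}\leq1+Ce^{4\lambda}\sigma_t,\qquad\lambda>0.$$
Take $e^{4\lambda}=\delta^{-1/2}$ and use the maximal inequality for supermartingales. With probability at least $1-C\delta^{x/8}\geq1-C\delta n^{-4}$, all partial sums of each $\phi_\ell$ are at most $x$. In this case the process is never stopped, and the first assertion follows.

By \eqref{eq:rows}, we may also assume $\max_j\|X_j\|_2\leq\delta^{-x}$. Since $\|y_0+\xi\|_2\geq\eta\geq1$,
$$V(Y_{t+1})/V(Y_t)=\|e+z\|_2\geq(1+\|X_j\|_2)^{-1}.$$
We use this bound at the at most $x$ steps with $\|z\|_2>1/2$, and the sum of $\phi_2$ at the other steps. This gives $V(Y)\geq e^{-x}(\delta^x/2)^xV(M)$.
\end{proof}

For a unit vector $v$ and an independent copy $R_j'$ of row $j$ of $Y$, put
$$\omega_j(v):=\min\big(\Prob\{\langle R_j',v\rangle>0\},\ \Prob\{\langle R_j',v\rangle<0\}\big).$$
We write $\omega_j$ for its value at a unit null vector of $Y$ when $Y$ is $m\times(m+1)$ or belongs to $\Sing$. For invertible square $Y$, we use a unit normal to the rows other than $j$. On $\{u_j\neq0\}\subset\Sing$ these two rules agree, so there $\omega_j$ does not depend on row $j$.

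\begin{lemma}\label{l:influence}
Let $N=m$ and $d(M)\leq r$. Let $G\subset[m]$, and let $\Event$ be an event determined by the rows outside $G$. Then
$$\sum_{j\in G}a_j(M)\,\Exp(\omega_j\chi_\Event)\leq n^\eps\big(\Prob(\Event)+\delta\big).$$
\end{lemma}
\begin{proof}
If $s_{\min}(Y)\leq t$, some row is within $t\sqrt n$ of the span of the others. Hence $\Prob\{s_{\min}(Y)\leq t\}\leq2Kn^{3/2}t$; we take $t=\delta n^{-5}$. Further,
$$\log\frac{V(Y)^2}{(\det Y)^2}=\sum_\ell\log\Big(1+\frac{\eta^2}{s_\ell(Y)^2}\Big)\leq C\,d(Y)\log\Big(2+\frac\eta{s_{\min}(Y)}\Big).$$
Together with Lemma~\ref{l:stable}, this shows that $|\det Y|\geq\delta^{C'}V(M)$ outside an event of probability $2\delta n^{-3}$, where $C'=C'(r,\eps)$.

The determinant is a coordinate of $W(Y)$. Let $q$ be the same coordinate of $\sum_{|I|\leq s}T_I$, with $s=s(r,\eps)$ large. By Lemma~\ref{l:expansion} and Markov's inequality, $q$ and $\det Y$ have the same sign outside an event of probability $3\delta n^{-3}$.

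Given the other rows, resampling row $j$ changes the sign of $\det Y$ with probability $2\omega_j(1-\omega_j)\geq\omega_j$. Let $G'\subset G$. Fix the rows outside $G'$, draw two copies of each row in $G'$, and select one copy of each by a uniform random sign. Then $q$ is a polynomial of degree at most $s$ in the signs. Kane's theorem gives
$$\sum_{j\in G'}\Exp(\omega_j\chi_\Event)\leq C\sqrt{|G'|}\,(\log n)^C\,\Prob(\Event)+6|G'|\delta n^{-3}.$$
Split $G$ according to the dyadic size of $a_j(M)$, with one group for all $a_j(M)\leq n^{-1/2}$. There are $O(\log n)$ groups, and each satisfies $\sqrt{|G'|}\max_{G'}a_j(M)\leq2\sqrt r$. Summation completes the proof.
\end{proof}

The next proof uses the sampling method of Clarkson and Shor \cite{CS}.

\begin{lemma}\label{l:extreme}
Let $N=m+1$ and $d(M)\leq r$. There is $C_1=C_1(\eps)$ such that, with probability at least $1-n^{-3}$,
$$\sum_{j:\ \omega_j<n^{-\eps}}a_j(M)^2\leq C_1.$$
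\end{lemma}
\begin{proof}
Put $\ell=\lceil8/\eps\rceil$ and $Q=\lfloor n^\eps\rfloor$. Fix $I\subset[m]$ with $|I|=\ell$. Condition on the rows outside $I$, and project onto their $(\ell+1)$-dimensional kernel. Let $\theta$ be the conditional probability that $\omega_j\leq1/Q$ for all $j\in I$.

Draw $Q$ copies of each row in $I$; their projections are almost surely in general position. Consider the $Q^\ell$ selections of one copy for each $j$. Call a selection \emph{exposed} if, for each $j$, the other copies of row $j$ lie on one side of the hyperplane spanned by the selection. A given selection is exposed with probability at least $\theta(1-1/Q)^{\ell(Q-1)}\geq\theta e^{-\ell}$.

For a suitable choice of one sign per $j$, an exposed selection spans a facet of the cone generated by all the signed copies. By general position this cone is pointed, so it is a cone over an $\ell$-dimensional polytope with at most $\ell Q$ vertices. There are $2^\ell$ choices of signs. By the upper bound theorem, at most $CQ^{\ell/2}$ selections are exposed. Hence $\theta\leq CQ^{-\ell/2}\leq Cn^{-4}$.

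If numbers in $[0,1]$ have sum at least $2\ell$, their $\ell$-th elementary symmetric polynomial is at least $1$. Apply this to the numbers $a_j(M)^2\chi_{\{\omega_j<n^{-\eps}\}}$. The polynomial has expectation at most $Cr^\ell n^{-4}$, so $C_1=2\ell$ works.
\end{proof}

Finally, we need a small ball estimate for $\ell_1$-type seminorms. We prove it by volume sampling, in the sense of \cite{DRVW}.

\begin{lemma}\label{l:volume}
Let $R$ be a smooth vector with density $f$ satisfying \eqref{D}, and let $H$ be a hyperplane through the origin. Suppose that $y_1,\dots,y_m\in H$ satisfy $\sum_j\dist(y_j,E)\geq\rho>0$ for every subspace $E$ of dimension at most $k-2$. Then
$$\int_H\chi_{\{\sum_j|\langle x,y_j\rangle|\leq\lambda\}}f(x)\,dx\leq C(\lambda/\rho)^{k-1},\qquad\lambda>0.$$
\end{lemma}
\begin{proof}
Write $y_I=(y_j)_{j\in I}$ and $U_\ell=\sum_{|I|=\ell}\vol(y_I)$. The hypothesis gives $\ell U_\ell\geq\rho U_{\ell-1}$ for $1\leq\ell\leq k-1$. Choose $I$ of size $k-1$ with probability $\vol(y_I)/U_{k-1}$, and let $P_I$ be the projection onto the span of $y_I$. Expansion in the biorthogonal basis yields
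$$\vol(y_I)\|P_Ix\|_2\leq\sum_{j\in I}|\langle x,y_j\rangle|\,\vol(y_{I\setminus\{j\}}).$$
Thus $\Exp_I\|P_Ix\|_2\leq(k/\rho)\sum_j|\langle x,y_j\rangle|$. By Markov's inequality, the indicator in the lemma is at most $2\Prob_I\{\|P_Ix\|_2\leq2k\lambda/\rho\}$. For each $I$, apply \eqref{D} to the subspace spanned by $y_I$ and the normal to $H$.
\end{proof}

\subsection{Localized null vectors}

We return to the $n\times n$ matrix $B=A+M$ with $A$ admissible. For $J\subset[n]$, let $E_J$ be the common kernel of the rows $R_j$, $j\notin J$. Define the following random matrices.
\begin{itemize}
\item $M_J$ and $B_J$ consist of the rows $j\in J$ of $M$ and $B$, projected onto $E_J$. They are square.
\item $M_J^i$ and $B_J^i$ consist of the rows $j\in J\setminus\{i\}$ of $M$ and $B$, projected onto $E_{J\cup\{i\}}$. They have one more column than rows, and they do not depend on $R_i$.
\end{itemize}
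Conditionally on the rows outside $J$, or outside $J\cup\{i\}$ respectively, the lemmas of the last subsection apply to these matrices. The numbers $\omega_j$ are unchanged by the projection. Whether or not $i\in J$, Lemma~\ref{l:det}(i) gives
\begin{equation}\label{eq:mono}
a_j(M_J^i)\leq a_j(M_J)\quad(j\in J\setminus\{i\}),\qquad d(M_J)\leq d(M_J^i)+1.
\end{equation}
The system biorthogonal to the rows of $B_J^i$ is $(t_j)_{j\in J\setminus\{i\}}$. Hence, by Lemma~\ref{l:dual}, enlarging $J$ does not increase any $a_j(B_J^i)$, and does not decrease
$$Z(J):=d(B_J^i).$$
Set $r_0:=C_1+(C_0+\sqrt k+1)^2$.

\begin{lemma}\label{l:smallball}
Fix $i$, $J$, $G\subset J\setminus\{i\}$ and $\lambda>0$, and write $a_j=a_j(M_J^i)$. Then
\begin{multline*}
\nu_i\Big\{d(M_J^i)\leq r,\ \ \sum_{j\in G}a_j^2\geq r_0,\ \ \sum_{j\in G}a_j\omega_j|\langle R_i,t_j\rangle|\leq\lambda\Big\}\\
\leq C(\lambda\eta n^\eps)^{k-1}+Cn^{-3}.
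\end{multline*}
\end{lemma}
\begin{proof}
By \eqref{eq:typical}, at a cost of $2Kn^{-3}$ we may assume that $B_J^i$ satisfies the conclusions of Lemmas~\ref{l:stable} and~\ref{l:extreme}. Let $b_j=a_j$ if $j\in G$ and $\omega_j\geq n^{-\eps}$, and $b_j=0$ otherwise. Then
$$\|b\|_2\geq C_0+\sqrt k+1,\qquad\sum_jb_ja_j(B_J^i)\geq\|b\|_2^2-C_0\|b\|_2.$$
Lemma~\ref{l:dual} now gives $\sum_{j\in G}a_j\omega_j\dist(t_j,E)\geq n^{-\eps}/\eta$ whenever $\dim E\leq k$. The vectors $y_j=a_j\omega_jt_j$ do not depend on $R_i$. So we may apply Lemma~\ref{l:volume} to the inner integral in \eqref{eq:nu}.
\end{proof}

\begin{lemma}\label{l:compare}
Let $r\geq100r_0$, and fix $i$ and $J$. With probability at least $1-n^{-3}$, the following two implications hold:
$$d(M_J^i)>r\ \Rightarrow\ Z(J)\geq64r_0;\qquad\qquad Z(J)\geq4r_0\ \Rightarrow\ d(M_J^i)\geq r_0.$$
\end{lemma}
\begin{proof}
Remove the elements of $J\setminus\{i\}$ one by one in a fixed order. Stop at the first set $J'$ with $d(M_{J'}^i)\leq r$; possibly $J'=J$. The event that $J'$ equals a given set depends only on rows outside that set. So Lemma~\ref{l:stable} applies to $B_{J'}^i$, and with the required probability
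$$\big|Z(J')^{1/2}-d(M_{J'}^i)^{1/2}\big|\leq C_0\leq\sqrt{r_0}.$$
If $J'=J$, both implications follow. Otherwise $d(M_J^i)>r$, and Lemma~\ref{l:det}(i) gives $d(M_{J'}^i)\geq r-1$. Then $Z(J)\geq Z(J')\geq64r_0$.
\end{proof}

\begin{prop}\label{p:local}
For admissible $A$ and any $M$,
$$\mu\{\|u\|_\infty\geq n^{-\eps}\}\leq Cn^{\beta+3k\eps}.$$
\end{prop}
\begin{proof}
Put $s:=\lceil32/\eps\rceil$ and $r:=\max\big(100r_0,(s+1)(r_0+2)\big)$. Let $\Loc_i:=\{|u_i|\geq n^{-\eps}\}$ and $\lambda:=n^{-\beta}\eta_0/\eta$. We will choose $\eta$ and a function $\Lambda\geq0$ on $\Sing$ such that
\begin{equation}\label{eq:first}
\int\Lambda\,d\mu\leq Cn^{2\eps}\eta_0/\eta
\end{equation}
and, for all but at most $Cn^{2\eps}$ indices $i$,
\begin{equation}\label{eq:second}
\nu_i(\Loc_i\cap\{\Lambda\leq\lambda\})\leq C\log n\,\big((\lambda\eta n^{2\eps})^{k-1}+n^{-3}\big).
\end{equation}
These bounds imply the proposition. Indeed, \eqref{eq:first} gives $\mu\{\Lambda>\lambda\}\leq Cn^{\beta+2\eps}$. On $\Loc_i$ we have $\mu\leq n^\eps\nu_i$, so by \eqref{eq:typical} the exceptional indices contribute at most $Cn^{3\eps}$. The identity $(k-1)(1/p-1/2-\beta)=\beta-1$ shows that
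$$(\lambda\eta n^{2\eps})^{k-1}\leq n^{\beta-1+3(k-1)\eps}.$$
It remains to multiply \eqref{eq:second} by $n^\eps$ and sum over $i$.

\medskip

\noindent\textbf{Case 1: $d(M)>r+1$ for $\eta=\eta_0$.} We take $\eta=\eta_0$. For $\pi=2^{-\ell}$, $0\leq\ell\leq\log_2n$, let $\Prob_\pi$ and $\Exp_\pi$ refer to a random set $J$ containing each index independently with probability $\pi$. Define
$$\Lambda_J:=\chi_{\{d(M_J)\leq r+1\}}\sum_{j\in J}a_j(M_J)\,\omega_j|u_j|,\qquad\Lambda:=\sum_\pi\Exp_\pi\Lambda_J.$$
The coefficient of $|u_j|$ does not depend on row $j$. By \eqref{eq:typical} and Lemma~\ref{l:influence}, applied conditionally on the rows outside $J$, we get $\int\Lambda_J\,d\mu\leq2Kn^\eps$. This proves \eqref{eq:first}.

Fix $i$. By \eqref{eq:mono}, $d(M_{[n]}^i)>r$. So Lemma~\ref{l:compare} gives $Z([n])\geq64r_0$ outside a set of $\nu_i$-measure $Kn^{-3}$. Fix the rows other than $i$ for which this holds.

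Since $a_j(B_J^i)$ does not decrease when $J$ shrinks, we have $\Exp_{\pi/2}Z\geq\frac12\Exp_\pi Z$. Also $\Exp_\pi Z\leq\pi n$. Hence one of our values of $\pi$ satisfies $8r_0\leq\Exp_\pi Z\leq16r_0$. The same monotonicity gives
$$0\leq Z(J)-Z(J\setminus\{j\})\leq a_j(B_J^i)^2\leq1,\qquad j\in J\setminus\{i\}.$$
By the Efron--Stein inequality, the variance of $Z$ is at most its mean. Therefore $\Prob_\pi\{4r_0\leq Z(J)\leq20r_0\}\geq1/2$. If $\Lambda\leq\lambda$, then also $\Prob_\pi\{\Lambda_J>4\lambda\}\leq1/4$. It follows that the left side of \eqref{eq:second} is at most
$$Kn^{-3}+4\sum_\pi\Exp_\pi\,\nu_i\big(\Loc_i\cap\{4r_0\leq Z(J)\leq20r_0,\ \Lambda_J\leq4\lambda\}\big).$$
Fix $J$. By Lemma~\ref{l:compare}, on the last set we have $r_0\leq d(M_J^i)\leq r$, up to $\nu_i$-measure $Kn^{-3}$. Then \eqref{eq:mono} and \eqref{eq:u} imply
$$\sum_{j\in J\setminus\{i\}}a_j(M_J^i)\,\omega_j|\langle R_i,t_j\rangle|\leq4\lambda n^\eps.$$
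Lemma~\ref{l:smallball} with $G=J\setminus\{i\}$ yields \eqref{eq:second}.

\medskip

\noindent\textbf{Case 2: $d(M)\leq r+1$ for $\eta=\eta_0$.} As $\eta\to\infty$, $d(M)$ increases continuously to $n$. Choose $\eta\geq\eta_0$ with $d(M)=r+1$. Now $\delta$ can be arbitrarily small, and \eqref{eq:first} requires a gain of this order. We obtain it by showing that localization forces a rare event which ignores a whole block of rows.

Partition $[n]$ into $G_0,\dots,G_s$ so that $\sum_{j\in G_\ell}a_j(M)^2\geq r_0+1$ for each $\ell$. This is possible by the choice of $r$. For non-empty $S\subset\{0,\dots,s\}$, put
$$\Psi_S:=V(M)^{-1}\sum T_I,$$
where the sum is over all $I$ with $1\leq|I|\leq s$ which are disjoint from $\bigcup_{\ell\in S}G_\ell$. Let $\Event_\ell$ be the event that at least one of the following holds:
\begin{itemize}
\item $\|X_j\|_2\geq\delta^{-s/8}$ for some $j\notin G_\ell$;
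\item $\|\Psi_S\|_2\geq2^{-s-4}n^{-\eps}$ for some $S\ni\ell$.
\end{itemize}
This event is determined by the rows outside $G_\ell$. By \eqref{eq:rows} and Lemma~\ref{l:expansion}, $\Prob(\Event_\ell)\leq Cn^{2\eps}\delta$. Define
$$\Lambda:=\sum_{\ell=0}^s\chi_{\Event_\ell}\sum_{j\in G_\ell}a_j(M)\,\omega_j|u_j|.$$
By \eqref{eq:typical} and Lemma~\ref{l:influence}, $\int\Lambda\,d\mu\leq Cn^{3\eps}\delta$. Since $p\geq1$, this gives \eqref{eq:first}.

Declare $i$ exceptional if $a_i(M)>n^{-\eps}/2$; there are at most $4(r+1)n^{2\eps}$ such indices. Fix any other $i$. We claim that the events $\Event_\ell$ cover $\Loc_i$, up to $\nu_i$-measure $Cn^{-3}$.

On $\Loc_i$ we have $a_i(B)\geq|u_i|\geq n^{-\eps}$, because $u$ is an eigenvector of $\eta^2(BB^\top+\eta^2\Id)^{-1}$ with eigenvalue $1$. By Lemma~\ref{l:det}(ii),
\begin{equation}\label{eq:far}
V(M)^{-1}\Big\|\sum_{I\neq\emptyset}T_I\Big\|_2\geq n^{-\eps}/4.
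\end{equation}
Write $V(M)^{-1}\sum_{|I|>s}T_I=\Psi'+LX_i$, where $\Psi'$ and $L$ do not depend on row $i$. Lemma~\ref{l:expansion} and \eqref{eq:typical} show that $\|\Psi'\|_2+\|L\|_{HS}\leq\delta^{s/4}$ outside a set of $\nu_i$-measure $C\delta^{s/2}\leq Cn^{-3}$.

If $\|X_i\|_2\geq\delta^{-s/8}$, then $\Event_\ell$ holds for any $\ell$ with $i\notin G_\ell$. Otherwise the terms with $|I|>s$ contribute at most $2\delta^{s/8}\leq n^{-\eps}/8$ to \eqref{eq:far}. Every $I$ with $|I|\leq s$ misses one of the $s+1$ blocks, so inclusion--exclusion gives
$$V(M)^{-1}\sum_{1\leq|I|\leq s}T_I=\sum_{S\neq\emptyset}(-1)^{|S|+1}\Psi_S.$$
Hence $\|\Psi_S\|_2\geq2^{-s-4}n^{-\eps}$ for some $S$, and the claim follows.

Finally, on $\Loc_i\cap\Event_\ell\cap\{\Lambda\leq\lambda\}$, relations \eqref{eq:u} and \eqref{eq:mono} give
$$\sum_{j\in G_\ell\setminus\{i\}}a_j(M_{[n]}^i)\,\omega_j|\langle R_i,t_j\rangle|\leq\lambda n^\eps,\qquad\sum_{j\in G_\ell\setminus\{i\}}a_j(M_{[n]}^i)^2\geq r_0.$$
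Also $d(M_{[n]}^i)\leq r+1$. Lemma~\ref{l:smallball}, with $J=[n]$ and $r+1$ in place of $r$, yields \eqref{eq:second}.
\end{proof}

\subsection{Proof of the main theorems}\label{s:final}

Let $\Sigma_n$ be the supremum of $\mu(\Sing)$ over admissible $n\times n$ matrices $A$ and all $M$. Since $\Sigma_n\leq Kn$, Proposition~\ref{p:local} holds for every $n$ after enlarging $C$.

\begin{lemma}\label{l:recursion}
For $n\geq2$ and every $i$, we have $\int\sqrt{1-u_i^2}\,d\mu\leq\Sigma_{n-1}$.
\end{lemma}
\begin{proof}
Where $R_i\neq0$, the vector $u':=(u_j)_{j\neq i}/\sqrt{1-u_i^2}$ is a unit left null vector of $B':=B_{[n]\setminus\{i\}}$. The integral equals $\sum_{j\neq i}\int|u_j'|\,d\nu_j$. Fix $R_i$. In \eqref{eq:nu}, the hyperplane $H^j$ is the orthogonal sum of $\R R_i$ and the corresponding hyperplane for $B'$. Integrating along $R_i$ therefore turns $\nu_j$ into the corresponding measure for $B'$. By \eqref{eq:total}, the sum is an average of total surface measures of shifted admissible matrices of order $n-1$.
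\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:exponent}]
The lower bounds were proved in Observation~\ref{o:lower}. If $k=1$ or $p<1$, the upper bound follows from $\mu(\Sing)\leq Kn$ and Lemma~\ref{l:tail}. If $p>2$, we may replace $p$ by $2$. So assume that $k\geq2$ and $1\leq p\leq2$.

The inequality $\sqrt{1-x}\geq1-x/2-x^2/2$ on $[0,1]$ gives
$$\sum_{i=1}^n\sqrt{1-u_i^2}\geq n-\frac12-\frac12\|u\|_\infty^2\geq n-\frac{1+n^{-2\eps}}2-\frac12\chi_{\{\|u\|_\infty\geq n^{-\eps}\}}.$$
Integrate against $\mu$, and use Lemma~\ref{l:recursion} and Proposition~\ref{p:local}:
$$\Big(1-\frac{1+n^{-2\eps}}{2n}\Big)\Sigma_n\leq\Sigma_{n-1}+Cn^{\beta+3k\eps-1}.$$
The product of the factors on the left, over the dimensions $2,\dots,n$, is of order $n^{-1/2}$. Iteration therefore gives
$$\Sigma_n\leq C\sqrt n\sum_{m=1}^nm^{\beta+3k\eps-3/2}.$$
If $k\geq3$ and $p>\frac{2k-2}{2k-3}$, then $\beta<1/2$. For small $\eps$ the series converges, and $\Sigma_n\leq C\sqrt n$. In all cases $\Sigma_n\leq Cn^{\alpha+3k\eps}$, with $\eps$ arbitrarily small. Both theorems now follow from Lemma~\ref{l:tail}.
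\end{proof}

\begin{rem}
We have not decided whether the factor $n^\eps$ in Theorem~\ref{t:exponent} can be removed when $k\geq2$, $p\geq1$ and $\beta\geq1/2$, or when $k=2$ and $p>2$. The most natural open case is that of isotropic rows satisfying $({\bf D}_2)$, for which we obtain \eqref{eq:goal} with $n^{1/2+\eps}$ in place of $\sqrt n$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCL} P. B\"urgisser, F. Cucker and M. Lotz, The probability that a slightly perturbed numerical analysis problem is difficult, Math. Comp. {\bf 77} (2008), 1559--1583.

\bibitem{CS} K. L. Clarkson and P. W. Shor, Applications of random sampling in computational geometry, II, Discrete Comput. Geom. {\bf 4} (1989), 387--421.

\bibitem{Dem} J. W. Demmel, The probability that a numerical analysis problem is difficult, Math. Comp. {\bf 50} (1988), 449--480.

\bibitem{DRVW} A. Deshpande, L. Rademacher, S. Vempala and G. Wang, Matrix approximation and projective clustering via volume sampling, Theory Comput. {\bf 2} (2006), 225--247.

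\bibitem{E} A. Edelman, Eigenvalues and condition numbers of random matrices, SIAM J. Matrix Anal. Appl. {\bf 9} (1988), 543--560.

\bibitem{HSW} X. Hu, Z. Song and X. Wu, Least singular values of Gaussian matrices with deterministic shifts, arXiv:2610.27008.

\bibitem{JSS} V. Jain, A. Sah and M. Sawhney, On the smoothed analysis of the smallest singular value with discrete noise, arXiv:2009.01699.

\bibitem{K} D. M. Kane, The correct exponent for the Gotsman--Linial conjecture, Comput. Complexity {\bf 23} (2014), 151--175. arXiv:1210.1283.

\bibitem{LTV} G. V. Livshyts, K. Tikhomirov and R. Vershynin, The smallest singular value of inhomogeneous square random matrices, Ann. Probab. {\bf 49} (2021), 1286--1309.

\bibitem{McM} P. McMullen, The maximum numbers of faces of a convex polytope, Mathematika {\bf 17} (1970), 179--184.

\bibitem{MNV} R. Meka, O. Nguyen and V. Vu, Anti-concentration for polynomials of independent random variables, Theory Comput. {\bf 12} (2016), Paper No.~11.

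\bibitem{OA} OpenAI, Average sensitivity of polynomial threshold functions, preprint, 2026, github.com/openai/math.

\bibitem{RV} M. Rudelson and R. Vershynin, The Littlewood--Offord problem and invertibility of random matrices, Adv. Math. {\bf 218} (2008), 600--633.

\bibitem{SST} A. Sankar, D. A. Spielman and S.-H. Teng, Smoothed analysis of the condition numbers and growth factors of matrices, SIAM J. Matrix Anal. Appl. {\bf 28} (2006), 446--476.

\bibitem{TV} T. Tao and V. Vu, Smooth analysis of the condition number and the least singular value, Math. Comp. {\bf 79} (2010), 2333--2352.

\bibitem{T} K. Tikhomirov, Invertibility via distance for non-centered random matrices with continuous distributions, Random Structures Algorithms {\bf 57} (2020), 526--562. arXiv:1707.09656.

\bibitem{Tsurvey} K. Tikhomirov, Quantitative invertibility of non-Hermitian random matrices, Proc. Int. Cong. Math. 2022, Vol.~4, 3292--3313.

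\end{thebibliography}
\end{document}
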